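\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\Cone}{\operatorname{Cone}}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

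\title{Homotopy groups of non-degenerate complete intersections and their Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fundamental group of a non-degenerate complete intersection in $(\CC^*)^n$, and the homotopy type of its universal covering, for arbitrary Newton polytopes. The group is a fiber product of a lattice with free groups. The covering is a polyhedral product of bouquets of spheres, which is read off from the dimensions of the Minkowski sums of the polytopes.
\end{abstract}

\section{Introduction}\label{sec:1}

The subject of this paper is the homotopy theory of non-degenerate complete intersections in the torus $T=(\CC^*)^n$. Let $f_1,\ldots,f_k$ be a non-degenerate system of Laurent polynomials (see Definition \ref{ND}) with Newton polytopes $\Delta_1,\ldots,\Delta_k$, and set
\begin{equation}
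Z=\{f_1=\cdots=f_k=0\}\subset T .
\end{equation}
The Euler characteristic of $Z$ is given by the theorem of Bernstein, Khovanskii and Kushnirenko \cite{Kh1}. When all $\Delta_j$ have dimension $n$, much more is known. Danilov--Khovanskii \cite{D-K} computed the mixed Hodge numbers, and Oka \cite{Oka} proved that $Z\hookrightarrow T$ is an $(n-k)$-equivalence. For $n-k\geq 2$ it follows that $\pi_1(Z)=\ZZ^n$ and that the universal covering of $Z$ is a bouquet of spheres, like the Milnor fibers in Hamm's theorem \cite{Hamm}.

However, the systems which arise in singularity theory rarely have full-dimensional polytopes. For example, Esterov--Takeuchi \cite{E-T} express motivic Milnor fibers over complete intersections by varieties $Z$ whose polytopes come from faces of Newton polyhedra, and such faces may have any dimensions. For arbitrary polytopes, Khovanskii \cite{Kh2} found the number of connected components of $Z$. See also Kaveh--Khovanskii \cite{K-K} for the numbers $h^{p,0}$, Zhizhin \cite{Zh} for other ground fields, and Esterov \cite[Section 5]{E} for related questions. As far as we know, $\pi_i(Z)$ has not been determined in this generality for any $i\geq 1$.

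To state our results, set $E=\{1,\ldots,k\}$ and multiply each $f_j$ by a monomial so that $0\in\Delta_j$. For $J\subset E$ let $M_J$ be the intersection of $\ZZ^n$ with the linear span of the $\Delta_j$ $(j\in J)$, and let
\[
p_J\colon T\longrightarrow T_J={\rm Spec}\,\CC[M_J]
\]
be the projection. The equations $f_j=0$ $(j\in J)$ define a subvariety $Z_J\subset T_J$ of expected dimension
\begin{equation}
\delta(J)=\dim\Big(\sum_{j\in J}\Delta_j\Big)-\sharp J .
\end{equation}
The subsets where a function of this kind takes the values $0$ and $1$ govern the Jordan blocks of the two largest sizes in \cite[Section 5]{E-T}. Here all its values will play a role. By a simple reduction (see Section \ref{sec:2}) we may assume that
\begin{equation}\label{POS}
\delta(J)\geq 1\qquad\text{for all non-empty } J\subset E .
\end{equation}
We say that $J$ is {\it closed} if $\delta(K)>\delta(J)$ for all $K\supsetneq J$. A closed set $B$ with $\delta(B)=1$ is called a {\it block}. The blocks $B_1,\ldots,B_s$ are pairwise disjoint, and each $Z_{B_i}$ is a connected smooth affine curve.

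\begin{theorem}\label{PI1}
Under the condition \eqref{POS}, the natural homomorphism
\begin{equation}
\pi_1(Z)\longrightarrow \pi_1(T)\times_{\prod_{i}\pi_1(T_{B_i})}\prod_{i=1}^s\pi_1(Z_{B_i})
\end{equation}
is an isomorphism.
\end{theorem}

We say that a non-empty set $J$ is {\it indecomposable} if it has no partition $J=J'\sqcup J''$ into non-empty parts with $\delta(J)=\delta(J')+\delta(J'')$. Let $\V$ be the set of closed indecomposable subsets $J\subset E$ with $\delta(J)\geq 2$. We define a simplicial complex on $\V$ by
\begin{equation}
\K=\Big\{I\subset\V\ \Big|\ \delta(K)\geq\sum_{J\in I}\delta(J)\ \text{ whenever }\ \bigcup_{J\in I}J\subset K\subset E\Big\}.
\end{equation}
Given pointed spaces $W_J$ $(J\in\V)$, their polyhedral product (see \cite{BBCG}) is
\begin{equation}
\W(\K)=\bigcup_{I\in\K}\ \prod_{J\in I}W_J\ \subset\ \prod_{J\in\V}W_J ,
\end{equation}
where the coordinates outside $I$ are put at the base points.

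\begin{theorem}\label{MAIN}
Under the condition \eqref{POS}, the universal covering of $Z$ is homotopy equivalent to $\W(\K)$, where $W_J$ is a countably infinite bouquet of spheres of dimension $\delta(J)$.
\end{theorem}

\begin{corollary}\label{COR}
Assume \eqref{POS}.
\begin{enumerate}
\item The groups $\pi_i(Z)$ $(i\geq2)$ depend only on the dimensions of the Minkowski sums $\sum_{j\in J}\Delta_j$.
\item The variety $Z$ is aspherical if and only if $E=B_1\sqcup\cdots\sqcup B_s$ and $\delta(E)=s$. In this case it is a finite \'etale covering of a product of curves and a torus.
\item Otherwise, set $m=\min_{J\in\V}\delta(J)$. Then $\pi_i(Z)=0$ for $1<i<m$, and $\pi_m(Z)$ is free abelian of infinite rank.
\end{enumerate}
\end{corollary}

We give two examples. First, take $f_i=a_i+x_i+y_i$ $(i=1,2,3)$ with general $a_i$ on the $5$-dimensional torus $\{x_1y_1x_2y_2x_3y_3=1\}$. Let $F_2$ be the free group of rank two. Then $\pi_1(Z)$ is the kernel of the map $F_2\times F_2\times F_2\to\ZZ$ sending all generators to $1$. This is Stallings' finitely presented group whose $H_3$ is not finitely generated, and the universal covering is a bouquet of $2$-spheres. Varieties with fundamental groups of this type were studied by Dimca--Papadima--Suciu \cite{DPS1}, \cite{DPS2}.

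Next, take $f_1(x_1,x_2,x_3)$, $f_2(x_3,\ldots,x_6)$ and $f_3(x_6,x_7,x_8)$, each with a full-dimensional polytope in its own variables. Then $\pi_1(Z)=\ZZ^8$, and the universal covering is homotopy equivalent to
\[
(W^2\times W^2)\vee W^3\vee W^4\vee W^5,
\]
where $W^d$ is a countably infinite bouquet of $d$-spheres. In fact every finite simplicial complex occurs as an induced subcomplex of some $\K$ (see Remark \ref{UNIV}).

The proof compares $Z$ with all its subsystems at once. In Section \ref{sec:3} we prove a connectivity estimate for polyhedral products, which allows us to construct maps into them. In Section \ref{sec:4} we prove a homological Lefschetz theorem for a certain infinite covering of $Z$. In Section \ref{sec:5} we show that this covering is simply connected, which is Theorem \ref{PI1}. Theorem \ref{MAIN} is proved in Section \ref{sec:6}. The equivalence that we construct is not equivariant, so we do not determine the action of $\pi_1(Z)$ on the higher homotopy groups.

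Finally, in Section \ref{sec:7} we treat polynomial maps $\CC^n\to\CC^k$ whose components are convenient only in their own variables. Assuming $\delta\geq 2$, we show that the general fiber itself is a polyhedral product of finite bouquets, with the numbers of spheres given by mixed volumes.

\section{Preliminary notions and results}\label{sec:2}

In this section we collect the known results on which the proofs rest.

\begin{definition}\label{ND}
The system $f_1,\ldots,f_k$ is non-degenerate if for every $J\subset E$ and $u\in\RR^n$ the $u$-initial forms $f_j^u$ $(j\in J)$ have linearly independent differentials at their common zeros in $T$.
\end{definition}

The non-degenerate systems with given Newton polytopes form a non-empty Zariski open set. For such systems, the closures of the hypersurfaces $\{f_j=0\}$ and the boundary of a suitable smooth toric compactification form a normal crossing divisor. Hence, by Thom's isotopy lemma, the topological type of $T$ together with these hypersurfaces depends only on the polytopes. We are therefore free to impose further genericity conditions in our proofs.

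\begin{theorem}[\cite{Kh1}, \cite{Kh2}]\label{KH}
If $\delta(J)<0$ for some $J$, then $Z$ is empty. If \eqref{POS} holds, then $Z$ is non-empty and connected. Moreover, $(-1)^{n-k}\chi(Z)$ is the sum, over all $a_1,\ldots,a_k\geq1$ with $\sum a_j=n$, of the normalized mixed volumes in which $\Delta_j$ is repeated $a_j$ times.
\end{theorem}

The function $\delta$ is submodular:
\begin{equation}\label{SUB}
\delta(J\cup K)+\delta(J\cap K)\leq\delta(J)+\delta(K).
\end{equation}
So if $\delta\geq0$, there is a largest set $J_0$ with $\delta(J_0)=0$, and $Z_{J_0}$ is finite. For general coefficients, $Z$ is then a disjoint union of non-degenerate complete intersections in fibers of $p_{J_0}$. Their functions $\delta$ are $J\mapsto\delta(J\cup J_0)$, and these satisfy \eqref{POS}. This is the reduction mentioned in Section \ref{sec:1}.

From now on we assume \eqref{POS}. By Theorem \ref{KH}, the preimage of $Z_J$ under each map $x\mapsto x^m$ is connected. Hence
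\begin{equation}\label{ONTO}
\pi_1(Z_J)\longrightarrow\pi_1(T_J)\quad\text{is surjective.}
\end{equation}

\begin{theorem}[{Goresky--MacPherson \cite[Part II, Chapter 1]{G-M}}]\label{GM}
Let $X$ be a smooth connected variety, $\phi\colon X\to\PP^N$ a morphism and $H\subset\PP^N$ a general hyperplane. Then $\pi_i(\phi^{-1}(H))\to\pi_i(X)$ is bijective for
\[
i<2\dim X-\dim(X\times_{\PP^N}X)-1 .
\]
\end{theorem}

This is the Lefschetz theorem with large fibers, in the case of codimension one.

\begin{lemma}[{Nori \cite[Lemma 1.5]{Nori}}]\label{NORI}
Let $X\to X'$ be a morphism of smooth connected varieties whose general fiber $F$ is connected. Assume that, outside a subset of $X'$ of codimension at least two, every fiber contains a point where the morphism is a submersion. Then $\pi_1(F)\to\pi_1(X)\to\pi_1(X')\to1$ is exact.
\end{lemma}

A bounded complex of sheaves of abelian groups on a variety $X$ is {\it weakly constructible} if its cohomology sheaves are locally constant on the strata of a finite algebraic stratification. The stalks need not be finitely generated. The usual operations along algebraic morphisms preserve this class. We denote by $D^{\leq e}(X)$ the class of such complexes $\G$ with
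\[
\dim{\rm supp}\,\mathcal{H}^q(\G)\leq e-q\qquad\text{for all } q,
\]
where $\dim\emptyset=-\infty$. By Artin's theorem, $Rg_*$ preserves $D^{\leq e}$ for every affine morphism $g$. See \cite[Chapters 4 and 6]{Sch} for these facts.

Lastly we recall Goodwillie's results on cubes. For a finite set $I$, an {\it $I$-cube} is a family of spaces $X_{I'}$ $(I'\subset I)$ with compatible maps $X_{I'}\to X_{I''}$ for $I''\subset I'$. For disjoint $R,U\subset I$ we call $(X_{R\cup U'})_{U'\subset U}$ a {\it $U$-face}. A map is $c$-connected if its homotopy fibers are $(c-1)$-connected. The cube is {\it $c$-cartesian} if $X_I\to\holim_{I'\neq I}X_{I'}$ is $c$-connected. It is {\it $c$-cocartesian} if $\hocolim_{I'\neq\emptyset}X_{I'}\to X_\emptyset$ is $c$-connected.

\begin{theorem}[{\cite[1.6, 1.18, 2.5 and 2.6]{Goo}}]\label{GOO}
\
\begin{enumerate}
\item Regard a map $g\colon X\to X'$ of $I$-cubes as a cube with one more direction. If $g$ and $X'$ are $c$-cartesian, so is $X$. If $X$ is $c$-cartesian and $X'$ is $(c+1)$-cartesian, then $g$ is $c$-cartesian. Moreover, $g$ is $c$-cartesian if and only if the $I$-cube of its homotopy fibers over each point of $X'_I$ is $c$-cartesian.
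\item Let $c(U)$ be a non-decreasing function of the non-empty subsets $U\subset I$, and let $m$ be the minimum of $\sum_\alpha c(U_\alpha)$ over the partitions $\{U_\alpha\}$ of $I$. If every $U$-face of $X$ is $c(U)$-cartesian, then $X$ is $(m+\sharp I-1)$-cocartesian. If every $U$-face is $c(U)$-cocartesian, then $X$ is $(m-\sharp I+1)$-cartesian.
\end{enumerate}
\end{theorem}

\section{Combinatorial results and polyhedral products}\label{sec:3}

In this section we first study the function $\delta$. We then estimate how closely a polyhedral product is approximated by its projections.

For $J\subset E$ set
\begin{equation}
\rho(J)=\min_{K\supset J}\delta(K).
\end{equation}
By \eqref{SUB}, the union of two sets attaining this minimum also attains it. We denote the largest such set by $\overline J$. It is closed. We call $J$ {\it tight} if $\delta(J)=\rho(J)$.

A partition $J=J'\sqcup J''$ satisfies $\delta(J)=\delta(J')+\delta(J'')$ exactly when $M_{J'}\cap M_{J''}=0$. We then call it a {\it decomposition}. In this case $\delta(K)=\delta(K\cap J')+\delta(K\cap J'')$ for all $K\subset J$. So every set is uniquely decomposed into indecomposable ones, its {\it components}.

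\begin{lemma}\label{COMB}
\
\begin{enumerate}
\item If $J\subset J'$, then $\overline J\subset\overline{J'}$. The function $\rho$ is non-decreasing and submodular.
\item The intersection of two tight sets is tight.
\item Let $S=S_1\sqcup S_2$ be a decomposition of a tight set. A subset $S'\subset S$ is tight if and only if $S'\cap S_1$ and $S'\cap S_2$ are tight.
\item A family $I$ of indecomposable tight sets satisfies $\rho(\bigcup_{S\in I}S)=\sum_{S\in I}\delta(S)$ if and only if it is the family of components of a tight set.
\item If $S$ is tight and indecomposable, then $\overline S$ is indecomposable.
\item The blocks are indecomposable and pairwise disjoint. Every set $J$ with $\rho(J)=1$ lies in a block. A closed set which meets a block contains it.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\delta(\overline J\cap\overline{J'})\geq\delta(\overline J)$. So \eqref{SUB} gives $\delta(\overline J\cup\overline{J'})\leq\delta(\overline{J'})$, and hence $\overline J\subset\overline{J'}$. Monotonicity of $\rho$ is clear. For submodularity, apply \eqref{SUB} to the closures of two sets.

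(ii) If $S$ is tight, then \eqref{SUB} gives
\begin{equation}\label{TI}
\delta(K)\geq\delta(K\cap S)\qquad\text{for all } K\subset E .
\end{equation}
Applying this twice proves the assertion.

(iii) If $S'$ is tight and $K\supset S'\cap S_1$, then
\[
\delta(K)\geq\delta(K\cap S')=\delta(S'\cap S_1)+\delta(K\cap S'\cap S_2)\geq\delta(S'\cap S_1).
\]
Conversely, if both parts are tight and $K\supset S'$, then \eqref{TI} gives $\delta(K)\geq\delta(K\cap S_1)+\delta(K\cap S_2)\geq\delta(S')$.

(iv) We have $\rho(\bigcup S)\leq\delta(\bigcup S)\leq\sum\delta(S)$. The first inequality is an equality exactly when the union is tight. By \eqref{SUB} and \eqref{POS}, the second is an equality exactly when the members of $I$ are disjoint and are the components of their union.

(v) The set $S$ lies in one component $K$ of $\overline S$, and $\delta(K)\geq\delta(S)=\delta(\overline S)$. By \eqref{POS} there is no other component.

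(vi) Blocks are indecomposable by \eqref{POS}. If $\rho(J)=1$, then $\overline J$ is a block. If $j$ lies in a block $B$, then $B=\overline{\{j\}}$. The remaining assertions follow from this and (i).
\end{proof}

Now we consider a more general situation. Let $I$ be a finite set. For $v\in I$ let $W_v$ be a bouquet, possibly empty or infinite, of spheres of dimension $\delta_v\geq2$. Let $\rho$ be any non-decreasing submodular integer-valued function on the subsets of $I$, with $\rho(\emptyset)=0$ and $\rho(\{v\})\leq\delta_v$. The sets $U$ with $\rho(U)=\sum_{v\in U}\delta_v$ form a simplicial complex. For $I'\subset I$, let $\W^\rho_{I'}$ be the polyhedral product of the $W_v$ over the restriction of this complex to $I'$. With the coordinate projections, these spaces form an $I$-cube $\W^\rho$.

\begin{proposition}\label{CART}
If $I\neq\emptyset$, the cube $\W^\rho$ is $\rho(I)$-cartesian.
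\end{proposition}

\begin{proof}
We use induction on $\sharp I$. Fix $v\in I$. If $\rho(\{v\})<\delta_v$, then all maps in the direction $v$ are identities and there is nothing to prove. So assume that $\rho(\{v\})=\delta_v$. The case $I=\{v\}$ says that $W_v$ is $(\delta_v-1)$-connected. Assume then that $I_0=I\setminus\{v\}$ is non-empty, and set
\[
\sigma(U)=\rho(U\cup\{v\})-\delta_v\qquad(U\subset I_0).
\]
The function $\sigma$ satisfies the same hypotheses as $\rho$, and $\sigma\leq\rho$. Its simplicial complex is the link of $v$. Therefore $\W^\rho_{U\cup\{v\}}$ is the homotopy pushout of
\[
\W^\rho_U\longleftarrow\W^\sigma_U\longrightarrow W_v\times\W^\sigma_U .
\]
Let $G_U$ be the homotopy fiber of the inclusion $\W^\sigma_U\to\W^\rho_U$. Homotopy fibers over a fixed base commute with homotopy pushouts. So the homotopy fiber of $\W^\rho_{U\cup\{v\}}\to\W^\rho_U$ is $W_v\wedge(G_U)_+$, naturally in $U$. By Theorem \ref{GOO} (i), it suffices to show that the $I_0$-cube $W_v\wedge G_+$ is $\rho(I)$-cartesian.

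We claim that $(G_{U'})_{U'\subset U}$ is $\sigma(U)$-cartesian for all non-empty $U\subset I_0$. If $\sigma(U)<\rho(U)$, this follows from the induction hypothesis for $\sigma$ and $\rho$ and from Theorem \ref{GOO} (i). If $\sigma(U)=\rho(U)$, then by submodularity $\sigma=\rho$ on all subsets of $U$, so all $G_{U'}$ are contractible. This proves the claim. By Theorem \ref{GOO} (i) and induction on $\sharp R$, every $U$-face $(G_{R\cup U'})_{U'\subset U}$ is then $\sigma(U)$-cartesian.

Since $\sigma$ is subadditive, Theorem \ref{GOO} (ii) shows that every $U$-face of $G$ is $(\sigma(U)+\sharp U-1)$-cocartesian. The functor $W_v\wedge(\,\cdot\,)_+$ preserves the homotopy colimits in question and raises the connectivity of maps by $\delta_v$. So every $U$-face of $W_v\wedge G_+$ is $(\rho(U\cup\{v\})+\sharp U-1)$-cocartesian. By Theorem \ref{GOO} (ii) again, $W_v\wedge G_+$ is $c$-cartesian, where $c$ is the minimum of
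\[
1+\sum_{\alpha=1}^h\big(\rho(U_\alpha\cup\{v\})-1\big)
\]
over the partitions $U_1,\ldots,U_h$ of $I_0$. By submodularity, this expression is at least $\rho(I)+(h-1)(\delta_v-1)\geq\rho(I)$.
\end{proof}

\section{Coverings of C.I. and a Lefschetz theorem}\label{sec:4}

In this section we construct the covering of $Z$ which will turn out to be universal, and compare its homology with that of the subsystems.

By Lemma \ref{COMB} (vi), the set $E$ is partitioned into the blocks and the remaining singletons. We call these parts {\it atoms}, and we call a union of atoms {\it admissible}. Closed sets are admissible, and so are the components of admissible sets.

Let $\exp\colon V=\CC^n\to T$ be the universal covering. For $S\subset E$, let $\widetilde Z_S\subset V$ be the preimage of $Z_S$. It is connected by \eqref{ONTO}. For a block $B$, let $Y_B\to\widetilde Z_B$ be the universal covering. Since $Z_B$ is an affine curve, $Y_B$ is contractible. For an admissible set $S$, let $Y_S$ be the fiber product over $V$ of $\widetilde Z_S$ and the $Y_B$ $(B\subset S)$. We have $Y_\emptyset=V$ and maps $Y_S\to Y_{S'}$ for $S'\subset S$. The following properties are immediate.

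\begin{itemize}
\item[(Y1)] $Y_E\to Z$ is the Galois covering defined by the homomorphism of Theorem \ref{PI1}. So that theorem says precisely that $Y_E$ is connected and simply connected.
\item[(Y2)] $Y_S$ is the product of a vector space with a covering of the smooth affine variety $Z_S$. Hence it has the homotopy type of a countable CW complex of dimension at most $\delta(S)$.
\item[(Y3)] For a decomposition $S=S_1\sqcup S_2$, the map $Y_S\to Y_{S_1}\times Y_{S_2}$ is a homotopy equivalence.
\end{itemize}

Let $C_*$ denote singular chains with integer coefficients. For an admissible set $S$, let $P_S$ be the homotopy fiber of
\[
C_*(Y_S)\longrightarrow\holim_{S'\subsetneq S}C_*(Y_{S'}),
\]
where $S'$ ranges through the admissible proper subsets. Our aim is the following.

\begin{proposition}\label{LEF}
We have $H_i(P_S)=0$ for $i<\delta(S)$.
\end{proposition}

For the proof we attach to each atom $a$ a weakly constructible complex $\F_a$ on $T_a$. If $a$ is not a block, it is the cone of the Gysin morphism of the hypersurface $Z_a$:
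\[
\F_a=\Cone\big(\ZZ_{Z_a}[-2]\to\ZZ_{T_a}\big).
\]
If $a$ is a block, set $r=\dim T_a=\sharp a+1$ and $C=Z_a$. Lift the universal covering $\kappa\colon\widehat C\to C\subset T_a$ to a map $\widehat C\to\CC^r$. The Gysin morphism of this lift defines
\[
\F_a=\Cone\big(\kappa_!\ZZ_{\widehat C}[2-2r]\to\exp_!\ZZ_{\CC^r}\big).
\]
We write $\F_{a,t}$ for the translate of $\F_a$ by $t\in T_a$. It is the complex attached to the curve $tC$.

\begin{lemma}\label{CURVE}
Let $a$ be a block, and let $C$ and $r$ be as above.
\begin{enumerate}
\item For a closed subvariety $\Gamma\subsetneq T_a$ of dimension $m$, the set $\{t\mid tC\subset\Gamma\}$ has dimension less than $m$.
\item A general translate of $C$ meets any given smooth irreducible locally closed hypersurface, and does so transversally.
\item Let $U\subset T_a$ be non-empty and Zariski open. For general $t$, the image of $\pi_1(tC\cap U)$ in $\pi_1(U)\times\pi_1(tC)$ is the fiber product of these groups over $\pi_1(T_a)$. In particular, $\pi_1(tC\cap U)\to\pi_1(U)$ is surjective.
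\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ONTO}, the set $CC^{-1}$ generates the group $T_a$. Hence for every irreducible closed $\Gamma_0\subsetneq T_a$, the sets $\Gamma_0C$ and $\Gamma_0C^{-1}$ have dimension larger than $\dim\Gamma_0$. This gives (i). Together with generic smoothness it also gives (ii).

For (iii), consider the submersion $U\times C\to T_a$ given by $(x,c)\mapsto xc^{-1}$. Its fiber over $t$ is $tC\cap U$. By (i), this fiber is non-empty and connected outside a subset of codimension at least two. Now apply Lemma \ref{NORI} and \eqref{ONTO}.
\end{proof}

\begin{lemma}\label{CODIM}
Let $a$ be a block, $\Sigma\subset T_a$ a smooth locally closed subvariety of pure dimension $m$, and $\Lc$ a locally constant sheaf on $\Sigma$. Then the set of $t\in T_a$ with $H^q_c(\Sigma;\Lc\otimes^L\F_{a,t})\neq0$ has codimension at least $q-m-r+2$.
\end{lemma}

\begin{proof}
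Let $\widetilde\Sigma=\exp^{-1}(\Sigma)$, and let $\widehat C_t$ be the preimage of $tC\cap\Sigma$ in the universal covering of $tC$. Denote the group in question by $H^q_t$. We have an exact sequence
\[
H_c^{q-2r+2}(\widehat C_t;\Lc)\to H^q_c(\widetilde\Sigma;\Lc)\to H^q_t\to H_c^{q-2r+3}(\widehat C_t;\Lc).
\]
We may assume that $q>m+r-2$.

\medskip\noindent
(A) Suppose that $m<r$. The last group can be non-zero only for $2r-3\leq q\leq 2r-1$. For $q=2r-3$ this requires $tC\cap\Sigma\neq\emptyset$, a condition of codimension at least $r-m-1$. For the two other values it requires $tC\subset\overline\Sigma$, a condition of codimension at least $r-m+1$ by Lemma \ref{CURVE} (i). These are the required bounds.

The second group vanishes for $q>2m$. So the only remaining case is $m=r-1$, $q=2r-2$, where we must show that $H^q_t=0$ for general $t$. By Lemma \ref{CURVE} (ii), the curve $tC$ meets every component of $\Sigma$ transversally. The last group is then zero, and by Poincar\'e duality the first map is $H_0(\widehat C_t;\Lc)\to H_0(\widetilde\Sigma;\Lc)$. By \eqref{ONTO}, $\widehat C_t$ maps onto $\exp^{-1}(tC\cap\Sigma)$, which meets every component of $\widetilde\Sigma$. So this map is surjective.

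\medskip\noindent
(B) Suppose that $m=r$. Then $\widetilde\Sigma$ is connected, and $H^q_t$ is the relative homology group $H_{2r-q}(\widetilde\Sigma,\widehat C_t;\Lc)$ of the map $\widehat C_t\to\widetilde\Sigma$. Only $q=2r$ and $q=2r-1$ have to be considered.

For $q=2r$ the group vanishes as soon as $tC$ meets $\Sigma$. By Lemma \ref{CURVE} (i), this holds outside a subset of codimension at least two. For general $t$, the space $\widehat C_t$ is connected, and Lemma \ref{CURVE} (iii) shows that $\pi_1(\widehat C_t)$ maps onto
\[
\pi_1(\widetilde\Sigma)=\ker\big(\pi_1(\Sigma)\to\pi_1(T_a)\big).
\]
Hence the group also vanishes for $q=2r-1$.
\end{proof}

\begin{lemma}\label{STEP}
Let $a$ be an atom, $X$ a smooth variety, $p\colon T_a\times X\to X$ the projection and $\G\in D^{\leq e}(T_a\times X)$. If $a$ is a block, replace $Z_a$ by a general translate. Otherwise, choose the coefficients of its equation to be general. Then
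\[
Rp_!(\G\otimes^L\F_a)\in D^{\leq e+\sharp a-1}(X).
\]
\end{lemma}

\begin{proof}
If $a=\{j\}$ is not a block, we follow the argument of Beilinson's basic lemma \cite{Bei}. The monomials of $\Delta_j$ define a morphism $\phi_j\colon T_a\to\PP^N$ with finite fibers. So $\G'=(\phi_j\times{\rm id})_!\G$ lies in $D^{\leq e}$. Let $H$ be a general hyperplane and $\iota$ the inclusion of the complement of $H\times X$ in $\PP^N\times X$. Since $H\times X$ is transversal to a Whitney stratification adapted to $\G'$, we have
\[
(\phi_j\times{\rm id})_!(\G\otimes^L\F_a)\simeq\G'\otimes^LR\iota_*\ZZ\simeq R\iota_*\iota^{-1}\G' .
\]
Thus our complex is the direct image of $\iota^{-1}\G'$ by the affine morphism $(\PP^N\setminus H)\times X\to X$, and Artin's theorem applies.

Now let $a$ be a block. By d\'evissage we may assume that $\G$ is the extension by zero of a locally constant sheaf on a smooth stratum of dimension $e$. We may also assume that $p$ maps this stratum smoothly onto a variety $X_0$ of dimension $e-m$. The set of pairs $(t,x)\in T_a\times X_0$ with $R^qp_!(\G\otimes^L\F_{a,t})_x\neq0$ is constructible. By base change and Lemma \ref{CODIM}, its codimension is at least $q-m-r+2$. So for general $t$, the support of the $q$-th direct image has dimension at most $e+r-2-q$. Since $r-2=\sharp a-1$, this is the assertion.
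\end{proof}

\begin{proof}[Proof of Proposition \ref{LEF}]
We may assume that $S=E\neq\emptyset$ and $T=T_S$, so that $\delta(S)=n-k$. Let $l$ be the number of atoms, and consider the derived tensor product
\[
\F=\exp_!\ZZ_V\otimes\bigotimes_a p_a^{-1}\F_a
\]
on $T$. It is the iterated cone of the $l$-dimensional cube obtained by tensoring the morphisms which define the $\F_a$.

Let $V'$ be the fiber product over $T$ of $V$ and the pull-backs of the universal coverings of the $T_B$. It is a disjoint union of copies of $V$. One of them is canonical, namely the graph of the linear lifts of the $p_B$. Since the hypersurfaces $\{f_j=0\}$ are transversal, our cube consists of the Gysin morphisms between manifolds over $V'$. Over the canonical copy of $V$, these manifolds are the $Y_{S'}$. By Poincar\'e duality, $R\Gamma_c(T;\,\cdot\,)[2n]$ turns the cube into that of their chain complexes. Therefore $H_i(P_S)$ is a direct summand of $H_c^{2n-l-i}(T;\F)$.

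The morphism $T\to\prod_aT_a$ is finite. So the direct image of $\exp_!\ZZ_V$ lies in $D^{\leq n}(\prod_aT_a)$. We apply Lemma \ref{STEP} to the factors $T_a$ one after another. The successive general choices can be made within the non-degenerate systems. By the projection formula we get
\[
H^q_c(T;\F)=0\qquad\text{for } q>n+\sum_a(\sharp a-1)=n+k-l .
\]
Hence $H_i(P_S)=0$ for $i<n-k$.
\end{proof}

We shall use Proposition \ref{LEF} through the following formal fact. Let $\Pc$ be a family of admissible subsets of $S$ which is stable under passing to admissible subsets. By adding the missing subsets one at a time, we see that the homotopy fiber of
\begin{equation}\label{HOL}
C_*(Y_S)\longrightarrow\holim_{S'\in\Pc}C_*(Y_{S'})
\end{equation}
is an iterated extension of the $P_{S'}$ with $S'\subset S$ and $S'\notin\Pc$.

\begin{corollary}\label{PERF}
The space $Y_S$ is non-empty and connected, and $H_1(Y_S)=0$.
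\end{corollary}

\begin{proof}
Take $\Pc=\{\emptyset\}$. A non-empty admissible set $S'$ either satisfies $\delta(S')\geq2$ or is a block. In the second case $P_{S'}$ is acyclic, because $Y_{S'}$ and $V$ are contractible. So the fiber of \eqref{HOL} has no homology in degrees less than $2$.
\end{proof}

\section{Fundamental groups of C.I.}\label{sec:5}

In this section we prove Theorem \ref{PI1}. By (Y1) and Corollary \ref{PERF}, the homomorphism in the theorem is surjective and its kernel $P=\pi_1(Y_E)$ is a perfect group. We show that $P$ is trivial by induction on $k$. The case $k=0$ is clear.

\medskip\noindent
(A) Assume that some $j\in E$ lies in no block, so that $\rho(\{j\})\geq2$. Let $X\subset T$ be defined by the other equations. This system has the same blocks. So it suffices to prove that $\pi_1(Z)\to\pi_1(X)$ is bijective.

For $i\in E$, let $\phi_i\colon T\to\PP^{N_i}$ be given by the monomials of $\Delta_i$. For a set $K\ni j$, consider the pairs $(x,x')\in T\times T$ with
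\[
\{i\in E\mid\phi_i(x)=\phi_i(x')\}=K .
\]
They form a set of dimension at most $2n-\dim T_K$. At such a pair, the condition $x,x'\in X$ imposes $2(k-1)-(\sharp K-1)$ independent linear conditions on the coefficients. So for general coefficients, the corresponding part of $X\times_{\PP^{N_j}}X$ has dimension at most
\[
2\dim X-\delta(K)-1\leq2\dim X-3 .
\]
Theorem \ref{GM}, applied to $\phi_j|_X$, now gives the assertion.

\medskip\noindent
(B) Otherwise, choose a block $B$. Let $X\subset T$ be defined by the $f_j$ with $j\notin B$. We take these to be general, and we take $C=Z_B$ to be a general translate of a fixed curve. Set $g=p_B|_X\colon X\to T_B$, so that $Z=g^{-1}(C)$. By the induction hypothesis, $P$ has trivial image in $\pi_1(X)$. Since $B$ is closed, we have
\begin{equation}\label{TWO}
\delta(J\cup B)\geq2\qquad\text{for all non-empty } J\subset E\setminus B .
\end{equation}
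This has two consequences.

First, the general fiber $F$ of $g$ is non-empty and connected. Indeed, it is a non-degenerate complete intersection in a fiber of $p_B$, and its function $\delta$ is $J\mapsto\delta(J\cup B)-1$.

Second, $g$ is a submersion outside a subset of $X$ of codimension at least two. To see this, fix $x\in T$. Subject to $f_j(x)=0$, the logarithmic differential of $f_j$ at $x$ is an arbitrary vector $v_j\in M_{\{j\}}\otimes\CC$. The point $x$ is critical exactly when the $v_j$ $(j\notin B)$ are linearly dependent modulo $M_B\otimes\CC$. A given relation with support $J$ imposes $\dim T_{J\cup B}-\dim T_B$ conditions on the $v_j$. Up to scalars, such relations depend on $\sharp J-1$ parameters. The difference of these two numbers is $\delta(J\cup B)$, so the claim follows from \eqref{TWO}.

Let $Q$ be the image of $\pi_1(F)$ in $\pi_1(Z)$. We prove that $P\subset Q$ and that $P$ centralizes $Q$. Then $P$ is both abelian and perfect, hence trivial.

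Since $C$ is a general translate, the critical locus of $Z\to C$ has codimension at least two in $Z$. So every non-empty fiber contains a non-critical point. By Lemma \ref{NORI}, the group $\pi_1(Z)/Q$ is the fundamental group of the smooth affine curve $g(Z)$, which is free. A perfect subgroup of a free group is trivial. Hence $P\subset Q$.

Next, choose a non-empty Zariski open set $U\subset T_B$ over which $g$ is a topological fiber bundle. After shrinking it to an Artin neighborhood, we may assume that $U$ is aspherical. This choice does not depend on $C$. Set $X_U=g^{-1}(U)$ and $Z_U=Z\cap X_U$. We have a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
1&\to&\pi_1(F)&\to&\pi_1(Z_U)&\to&\pi_1(C\cap U)&\to&1\\
&&\|&&\downarrow&&\downarrow&&\\
1&\to&\pi_1(F)&\to&\pi_1(X_U)&\to&\pi_1(U)&\to&1 .
\end{array}
\]
The vertical arrows are surjective by Lemma \ref{CURVE} (iii). The kernel of $\pi_1(F)\to Q$ is normal in $\pi_1(Z_U)$, and hence also in $\pi_1(X_U)$. So $\pi_1(X_U)$ acts on $Q$ by conjugation. The induced action of $\pi_1(Z_U)$ is conjugation through $\pi_1(Z)$.

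The kernel of $\pi_1(X_U)\to\pi_1(X)$ is normally generated by the meridians of the divisorial components $D$ of $X\setminus X_U$. Since $g$ is a submersion at a general point of $D$, the set $g(D)$ is dense in a hypersurface of $T_B$. By Lemma \ref{CURVE} (ii), $Z$ meets $D$ transversally at a smooth point of $X\setminus X_U$. Thus a meridian of $D$ is represented by a loop in $Z_U$ which is null-homotopic in $Z$, and so it acts trivially on $Q$.

It follows that the action on $Q$ factors through $\pi_1(X)$. Since $\pi_1(Z_U)\to\pi_1(Z)$ is surjective and $P$ dies in $\pi_1(X)$, the group $P$ centralizes $Q$. This proves Theorem \ref{PI1}. \qed

\section{Universal coverings of C.I. and their homotopy types}\label{sec:6}

By Section \ref{sec:5}, the universal covering of $Z$ is $Y_E$. In this section we compute its homology and then realize the result by a map to a polyhedral product.

Let $\Tc$ be the family of tight admissible subsets of $E$. It contains $\emptyset$ and all closed sets, and it is stable under intersections.

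\begin{proposition}\label{HOM}
There are free abelian groups $N_S$, placed in degree $\delta(S)$, and homomorphisms $\nu_S\colon H_{\delta(S)}(Y_S)\to N_S$ $(S\in\Tc)$ with the following properties.
\begin{enumerate}
\item $N_\emptyset=\ZZ$. If $S$ has components $S_1,\ldots,S_h$, then $N_S=\bigotimes_iN_{S_i}$ and $\nu_S=\bigotimes_i\nu_{S_i}$.
\item For every $S\in\Tc$, the maps $\nu_{S'}$ induce an isomorphism
\[
H_*(Y_S)\simeq\bigoplus_{S'\in\Tc,\ S'\subset S}N_{S'} .
\]
\end{enumerate}
In particular, $N_B=0$ for every block $B$.
\end{proposition}

\begin{proof}
We use induction on $\sharp S$. If $S$ is decomposable, we define $N_S$ and $\nu_S$ by (i). Then (ii) follows from (Y3), Lemma \ref{COMB} (iii) and the K\"unneth formula.

Let $S$ be indecomposable, and set $d=\delta(S)$. Let $\Tc_S$ be the family of proper subsets of $S$ which lie in $\Tc$. Let $\Pc$ be the family of admissible sets contained in some member of $\Tc_S$.

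Suppose that $S'\subset S$ is admissible and not in $\Pc$. The set $\overline{S'}\cap S$ lies in $\Tc$ and contains $S'$, so it equals $S$. Since $S$ is tight, we get $\delta(S')\geq\delta(\overline{S'})\geq d$. By Proposition \ref{LEF}, the map \eqref{HOL} is therefore bijective on $H_i$ for $i<d$ and surjective on $H_d$.

We now compute its target. Each member of $\Pc$ is contained in a least member of $\Tc_S$. So by cofinality we may take the homotopy limit over $\Tc_S$. For $S'\in\Tc_S$, realize $\nu_{S'}$ by a chain map $C_*(Y_{S'})\to N_{S'}$. By induction, these maps give a quasi-isomorphism of diagrams on $\Tc_S$:
\[
C_*(Y_{S''})\longrightarrow\bigoplus_{S'\in\Tc,\ S'\subset S''}N_{S'} .
\]
On the right, the summand indexed by $S'$ is the right Kan extension of $N_{S'}$ from the single object $S'$. Its homotopy limit is thus $N_{S'}$. We conclude that
\begin{equation}\label{RES}
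H_*(Y_S)\longrightarrow\bigoplus_{S'\in\Tc_S}N_{S'}
\end{equation}
is bijective in degrees less than $d$ and surjective in degree $d$. In higher degrees both sides vanish, by (Y2) and tightness.

We define $N_S$ to be the kernel of \eqref{RES}. By (Y2) the group $H_d(Y_S)$ is free, so $N_S$ is free. It is a direct summand because the target of \eqref{RES} is free. Let $\nu_S$ be any projection onto it.
\end{proof}

Let $\V'$ be the set of indecomposable $S\in\Tc$ with $\delta(S)\geq2$. It contains $\V$.

\begin{lemma}\label{INF}
For $S\in\V'$, the group $N_S$ has countably infinite rank.
\end{lemma}

\begin{proof}
Set $d=\delta(S)$, $\Pi=\pi_1(Z_S)$ and $\Lambda=\pi_1(T_S)$. By Theorem \ref{PI1} and (Y2), we may identify $H_*(Y_{S'})$ with the homology of the universal covering of $Z_{S'}$ for every admissible $S'$. By Proposition \ref{HOM}, the group $N_S$ is the kernel of the $\Pi$-equivariant map
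\[
H_*(Y_S)\longrightarrow\bigoplus_{S'\in\Tc_S}H_{\delta(S')}(Y_{S'}).
\]
Since $Z_S$ has the homotopy type of a finite $d$-dimensional complex, $N_S$ is a submodule of a free $\ZZ[\Pi]$-module. As $\Pi$ has elements of infinite order, it suffices to show that $N_S\neq0$.

Suppose that $N_S=0$. Then each $H_q(Y_S)$ has a finite filtration whose quotients $A$ are modules over groups $\pi_1(Z_{S'})$, with $S'\in\Tc_S$ and $\delta(S')=q$. The kernel of $\Pi\to\Lambda$ is $G=\prod_{B\subset S}G_B$, where
\[
G_B=\ker\big(\pi_1(Z_B)\to\pi_1(T_B)\big)
\]
is a free group. Consider the spectral sequence of $\ZZ[\Lambda]$-modules
\[
H_p\big(G;H_q(Y_S)\big)\Longrightarrow H_{p+q}(\widetilde Z_S).
\]
For $A$ and $S'$ as above, set $G'=\prod_{B\subset S'}G_B$. The other factors of $G$ act trivially on $A$. Hence
\[
H_p(G;A)=\bigoplus_I\Big(H_{p-\sharp I}(G';A)\otimes\bigotimes_{B\in I}H_1(G_B)\Big),
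\]
where $I$ ranges through the sets of at most $p$ blocks in $S\setminus S'$.

Set $S''=S'\cup\bigcup_{B\in I}B$. The group $\Lambda$ acts on the summand indexed by $I$ through $\pi_1(T_{S''})$. So this summand is a torsion $\ZZ[\Lambda]$-module unless $T_{S''}=T_S$. If $T_{S''}=T_S$ and $p+q\leq d$, then
\[
d+\sharp(S\setminus S'')=\delta(S'')\leq\delta(S')+\sharp I\leq q+p\leq d .
\]
Thus $S''=S$ and $\delta(S)=\delta(S')+\sum_{B\in I}\delta(B)$. Since $S'\neq S$, the set $S$ is then decomposable or a block, contrary to $S\in\V'$.

Therefore $H_i(\widetilde Z_S)$ is a torsion module for $i\leq d$. It vanishes for $i>d$. Taking ranks over $\ZZ[\Lambda]$, we get $\chi(Z_S)=0$.

On the other hand, by \eqref{POS} and Rado's theorem on independent transversals, there are linearly independent vectors $u_j\in M_{\{j\}}$ $(j\in S)$. Complete them to a basis of $M_S\otimes\QQ$ by vectors from $\bigcup_{j\in S}M_{\{j\}}$. The corresponding mixed volume in Theorem \ref{KH} is positive. So $\chi(Z_S)\neq0$, a contradiction.
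\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
For $S\in\V'$, let $W'_S$ be a bouquet of $\delta(S)$-spheres with reduced homology $N_S$. The map $W'_S\to K(N_S,\delta(S))$ is $(\delta(S)+1)$-connected. So by (Y2) there is a map $w_S\colon Y_S\to W'_S$ which induces $\nu_S$.

For $I\subset\V'$, let $|I|\subset E$ be the union of its members, and set $\rho(I)=\rho(|I|)$. By Lemma \ref{COMB} (i), Proposition \ref{CART} applies to this function and the bouquets $W'_S$. Replace the resulting $\V'$-cube $\W^\rho$ by a weakly equivalent cube $\mathcal{R}$ such that all the maps
\begin{equation}\label{FIB}
\mathcal{R}_I\longrightarrow\lim_{I'\subsetneq I}\mathcal{R}_{I'}
\end{equation}
are fibrations. We can do this without changing the spaces with $\sharp I\leq1$. The limits in \eqref{FIB} are then homotopy limits. So by Proposition \ref{CART}, the fibration \eqref{FIB} is $\rho(I)$-connected.

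Now set $X_I=Y_{\overline{|I|}}$. By Lemma \ref{COMB} (i), these spaces also form a $\V'$-cube. We construct a map of cubes $X\to\mathcal{R}$ by induction on $\sharp I$. For $I=\{S\}$ we take the composite of $Y_{\overline S}\to Y_S$ and $w_S$. For larger $I$, the maps already constructed give a map from $X_I$ to the base of \eqref{FIB}. By (Y2), $X_I$ has the homotopy type of a complex of dimension at most $\rho(I)$. Hence this map lifts to $\mathcal{R}_I$.

Composing with $Y_E\to X_{\V'}$, we obtain up to homotopy a map
\[
\Psi\colon Y_E\longrightarrow\W^\rho_{\V'}\subset\prod_{S\in\V'}W'_S
\]
whose components are induced by the $w_S$. The homology of the target is the direct sum of the groups $\bigotimes_{S\in I}N_S$, over all $I$ with $\rho(I)=\sum_{S\in I}\delta(S)$. By Lemma \ref{COMB} (iv), and since $N_B=0$ for blocks, this sum is $\bigoplus_{S\in\Tc}N_S$. Under this identification, $\Psi_*$ is the isomorphism of Proposition \ref{HOM} (ii) for $S=E$. The target has no $1$-cells, and $Y_E$ is simply connected by Theorem \ref{PI1}. By Whitehead's theorem, $\Psi$ is a homotopy equivalence.

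It remains to identify the target with $\W(\K)$. By Lemma \ref{COMB} (v), closure is a surjection $\V'\to\V$, and it preserves $\delta$. By Lemma \ref{COMB} (i), the number $\rho(I)$ depends only on the closures of the members of $I$. So $\rho(I)=\sum_{S\in I}\delta(S)$ holds exactly when these closures are distinct and form a face of $\K$. Therefore
\[
\W^\rho_{\V'}=\W(\K)\qquad\text{with}\qquad W_J=\bigvee_{S\in\V',\ \overline S=J}W'_S .
\]
By Lemma \ref{INF}, each $W_J$ is a countably infinite bouquet of $\delta(J)$-spheres.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Assertions (i) and (iii) follow from Theorem \ref{MAIN} and the Hurewicz theorem. Moreover, $\W(\K)$ is contractible exactly when $\V=\emptyset$. The components of $E$ are closed, and a block contains no smaller non-empty closed set. So $\V=\emptyset$ if and only if all components of $E$ are blocks, which is the condition in (ii). In this case $T\to\prod_iT_{B_i}$ is surjective, and $Z$ is the preimage of $\prod_iZ_{B_i}$.
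\end{proof}

\begin{remark}\label{UNIV}
\rm Let $L$ be any simplicial complex with vertex set $E$. For each $j\in E$, take three basis vectors, together with one more vector $e_{j,\tau}$ for each minimal non-face $\tau\ni j$ of $L$. Impose the relations $\sum_{j\in\tau}e_{j,\tau}=0$. In the resulting lattice, let $\Delta_j$ be the convex hull of $0$ and the vectors belonging to $j$. Then
\[
\delta(J)=\sum_{j\in J}\delta(\{j\})-\sharp\{\tau\mid\tau\subset J\}.
\]
This function increases by at least two whenever an element is added. So all singletons lie in $\V$, and the subcomplex of $\K$ induced on them is $L$. In particular, a polyhedral product of spheres over $L$ is a homotopy retract of the universal covering of $Z$.
\end{remark}

\section{Homotopy types of C.I. in $\CC^n$}\label{sec:7}

In this section we consider complete intersections in affine space, for which no covering is needed. Let $\Delta_1,\ldots,\Delta_k\subset\RR^n_+$ be lattice polytopes containing $0$. Assume that each $\Delta_j$ spans a coordinate subspace and contains the standard basis vectors of this subspace. In other words, $f_j$ is convenient in the variables that it involves. Then $\delta(J)$ is the number of variables occurring in the $f_j$ $(j\in J)$, minus $\sharp J$. Take general coefficients and set
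\[
X_S=\{x\in\CC^n\mid f_j(x)=0\ \ (j\in S)\}\qquad(S\subset E).
\]
Thus $X_E$ is a general fiber of the map $(f_1,\ldots,f_k)$. The numbers $\chi(X_S)$ are computed in terms of mixed volumes by applying Theorem \ref{KH} to each torus orbit of $\CC^n$. We define integers $n_S$ for the tight sets $S$ recursively by
\begin{equation}\label{NS}
\chi(X_S)=\sum_{S'\subset S,\ S'\ {\rm tight}}(-1)^{\delta(S')}n_{S'} .
\end{equation}

\begin{theorem}\label{AFF}
Assume that $\delta(J)\geq2$ for all non-empty $J\subset E$. Then $X_E$ is homotopy equivalent to $\W(\K)$, where $W_J$ is a bouquet of $\sum_Sn_S$ spheres of dimension $\delta(J)$. Here $S$ ranges through the indecomposable tight sets with $\overline S=J$.
\end{theorem}

\begin{proof}
By the generic triviality of stratified algebraic families \cite{Ver}, the topological type of $\CC^n$ together with the subvarieties $X_S$ is the same for all coefficients in a non-empty Zariski open set. There are no blocks, so all sets are admissible. We set $Y_S=X_S$. These spaces satisfy (Y3) and the dimension bound in (Y2).

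In the proof of Proposition \ref{LEF}, replace $T$ and $T_a$ by the corresponding affine spaces, and $\exp_!\ZZ_V$ by the constant sheaf. Only the first case of Lemma \ref{STEP} is needed. It uses only that $\phi_j$ is a morphism with finite fibers on the space of the variables of $f_j$, and here $\phi_j$ is an embedding. So Proposition \ref{LEF} and Corollary \ref{PERF} hold. The dimension count in Step (A) of Section \ref{sec:5} is also unchanged. It shows that $\pi_1(X_E)\simeq\pi_1(\CC^n)=1$.

Proposition \ref{HOM} and the construction of $\Psi$ use only these facts. They give $X_E\simeq\W(\K)$, where the number of spheres in $W_J$ is the sum of the ranks of the $N_S$ with $S\in\V'$ and $\overline S=J$. By Proposition \ref{HOM} (ii), the ranks of the $N_S$ are finite and satisfy \eqref{NS}. Hence they are equal to the $n_S$.
\end{proof}

If every $f_j$ involves all the variables, as in \cite[Section 6]{E-T}, then $\V=\{E\}$ and we recover a bouquet of $(n-k)$-spheres. On the other hand, two general quadrics $f_1(x,y_1,y_2)$ and $f_2(x,z_1,z_2)$ cut out a threefold in $\CC^5$ which is homotopy equivalent to $S^2\vee S^2\vee S^3\vee S^3\vee S^3$.

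\begin{thebibliography}{99}

\bibitem{BBCG} A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces, Adv. Math. 225 (2010).

\bibitem{Bei} A. A. Beilinson, On the derived category of perverse sheaves, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987.

\bibitem{D-K} V. I. Danilov and A. G. Khovanskii, Newton polyhedra and an algorithm for computing Hodge--Deligne numbers, Math. USSR Izv. 29 (1987).

\bibitem{DPS1} A. Dimca, S. Papadima and A. I. Suciu, Quasi-K\"ahler Bestvina--Brady groups, J. Algebraic Geom. 17 (2008).

\bibitem{DPS2} A. Dimca, S. Papadima and A. I. Suciu, Non-finiteness properties of fundamental groups of smooth projective varieties, J. Reine Angew. Math. 629 (2009).

\bibitem{E} A. Esterov, Sch\"on complete intersections, arXiv:2401.12090.

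\bibitem{E-T} A. Esterov and K. Takeuchi, Motivic Milnor fibers over complete intersection varieties and their virtual Betti numbers, arXiv:1009.0230.

\bibitem{Goo} T. G. Goodwillie, Calculus II: Analytic functors, $K$-Theory 5 (1992).

\bibitem{G-M} M. Goresky and R. MacPherson, Stratified Morse theory, Springer, 1988.

\bibitem{Hamm} H. Hamm, Lokale topologische Eigenschaften komplexer R\"aume, Math. Ann. 191 (1971).

\bibitem{K-K} K. Kaveh and A. G. Khovanskii, Complete intersections in spherical varieties, arXiv:1506.03155.

\bibitem{Kh1} A. G. Khovanskii, Newton polyhedra and the genus of complete intersections, Funct. Anal. Appl. 12 (1978).

\bibitem{Kh2} A. G. Khovanskii, Newton polytopes and irreducible components of complete intersections, Izv. Math. 80 (2016).

\bibitem{Nori} M. V. Nori, Zariski's conjecture and related problems, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983).

\bibitem{Oka} M. Oka, On the topology of full non-degenerate complete intersection variety, Nagoya Math. J. 121 (1991).

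\bibitem{Sch} J. Sch\"urmann, Topology of singular spaces and constructible sheaves, Birkh\"auser, 2003.

\bibitem{Ver} J.-L. Verdier, Stratifications de Whitney et th\'eor\`eme de Bertini--Sard, Invent. Math. 36 (1976).

\bibitem{Zh} A. Zhizhin, Irreducibility of toric complete intersections, arXiv:2409.00188.

\end{thebibliography}

\end{document}
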